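\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\oO}{\mathcal{O}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ker}{\operatorname{Ker}}

\title[Derived categories of parabolic moduli spaces]
{Derived categories of rank two parabolic moduli spaces via wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a parabolic version of the conjecture of Narasimhan and
Belmans--Galkin--Mukhopadhyay. For any pointed curve of genus at least two
and any generic weights, the derived category of the moduli space of rank two
parabolic bundles with fixed determinant has a semiorthogonal decomposition
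into derived categories of symmetric powers of the curve and of its Jacobian,
with explicit multiplicities. We also determine the K-inequalities among these
moduli spaces, show that each of them gives a fully-faithful functor, and find
all of their Fourier--Mukai partners.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The aim of this paper is to decompose the derived category of a moduli space
of rank two parabolic bundles on a curve into indecomposable pieces, for every
generic choice of weights. We begin with the statements, then describe the
problem they belong to, and end the introduction with a sketch of the argument
and a comparison with earlier work.

\subsection{Main result}
Let $C$ be a smooth projective curve of genus $g\ge 2$, with Jacobian $J$.
We fix distinct points $p_1,\dots,p_n\in C$ with $n\ge 1$, and a line bundle
$\Lambda$ of degree $d$. A \textit{parabolic bundle} is a collection
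\begin{align*}
(E,\ell_1,\dots,\ell_n),\quad \ell_i\subset E|_{p_i},
\end{align*}
where $E$ is a rank two bundle with $\det E\cong\Lambda$ and each $\ell_i$ is
a line.

A \textit{type} is a pair $\tau=(k,I)$ with $k\in d+2\mathbb{Z}$ and
$I\subset\{1,\dots,n\}$. The type of a line subbundle $L\subset E$ is given by
\begin{align*}
k=d-2\deg L,\quad I=\{i : L|_{p_i}=\ell_i\}.
\end{align*}
To a type we attach an affine function on $\mathbb{R}^n$ and an integer,
\begin{align*}
f_\tau(a)=k+\sum_{i\notin I}a_i-\sum_{i\in I}a_i,\qquad
\nu_\tau=2k+n-2|I|.
\end{align*}
Note that $\nu_\tau=2f_\tau(c)$, where $c=(\frac12,\dots,\frac12)$.

A weight $a\in(0,1)^n$ is \textit{generic} if no $f_\tau$ vanishes at $a$.
A parabolic bundle is \textit{$a$-stable} if $f_\tau(a)>0$ for the type $\tau$
of each of its line subbundles. For generic $a$, the moduli space $M(a)$ of
$a$-stable parabolic bundles is a smooth projective variety of dimension
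$3g-3+n$. We put
\begin{align*}
S(a)=\{\tau : \nu_\tau>0,\ f_\tau(a)<0\}.
\end{align*}
This finite set records the walls which strictly separate $a$ from $c$.
We then define
\begin{align}\label{def:m}
m(a)=m_n-\sum_{\tau\in S(a)}\nu_\tau,\qquad
m_n=\sum_{i=0}^n\binom{n}{i}\sum_{\substack{k>0\\ k\text{ odd}}}
\max\{n-2i-2k,\,0\}.
\end{align}

\begin{thm}\label{thm:main}
\emph{(Proposition~\ref{prop:exist}, Proposition~\ref{prop:count})}
Let $a$ be a generic weight. Then $m(a)\ge 0$, and $D^b(M(a))$ has a
semiorthogonal decomposition whose components are
\begin{enumerate}
\item $2^{n+1}$ copies of $D^b(\Sym^jC)$ for each $0\le j\le g-2$,
\item $2^{n}$ copies of $D^b(\Sym^{g-1}C)$,
\item $m(a)$ copies of $D^b(J)$.
\end{enumerate}
\end{thm}

Thus the weights affect only the number of Jacobian components, and this
number does not depend on the genus.

Any two of the spaces $M(a)$ are birational, by identifying the parabolic
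bundles which are stable for both weights. K-inequalities between them are
always taken with respect to this birational map.

\begin{thm}\label{thm:DK}
\emph{(Proposition~\ref{prop:K}, Proposition~\ref{prop:FM})}
Let $a$, $a'$ be generic weights.

(i) We have $M(a)\ge_K M(a')$ if and only if $S(a)\subset S(a')$. In this case
$D^b(M(a))$ has a semiorthogonal decomposition into $D^b(M(a'))$ and
$m(a)-m(a')$ copies of $D^b(J)$.

(ii) A smooth projective variety $Y$ is derived equivalent to $M(a)$ if and
only if $Y\cong M(b)$ for a generic weight $b$ with $S(b)=S(a)$. For odd $n$,
this forces $Y\cong M(a)$.
\end{thm}

\subsection{Motivation and Background}
Let $N$ be the moduli space of stable rank two bundles on $C$ with a fixed
determinant of odd degree. Narasimhan, and independently
Belmans--Galkin--Mukhopadhyay~\cite{BGM}, conjectured that $D^b(N)$ decomposes
into derived categories of symmetric powers of $C$. Tevelev--Torres~\cite{TT}
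constructed the components, and Tevelev~\cite{Tev} proved that they generate.
In higher rank one expects the components to be derived categories of
products of symmetric powers and Jacobians (see~\cite{LM2}).

The same question makes sense for parabolic bundles, where the moduli space
varies with the weights and is usually not Fano. Theorem~\ref{thm:main}
answers it in rank two. We do not settle the question in higher rank, with or
without marked points. Nor do we give a new proof for $N$: the theorem of
\cite{TT,Tev} is an input to our argument.

Theorem~\ref{thm:DK} concerns the DK conjecture of Bondal--Orlov and
Kawamata~\cite{BO,Kaw}, which predicts that a K-inequality gives an embedding
of derived categories. Zhang--Zhang~\cite{ZZ} have shown that this fails in
every dimension at least three. It holds among the spaces $M(a)$ because here
every K-inequality factors into standard flips and flops.

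\subsection{Strategy of the proof of Theorem~\ref{thm:main}}
Crossing the wall $f_\tau=0$ is a standard flip over $J$, which adds or
removes $|\nu_\tau|$ copies of $D^b(J)$. Near a suitable vertex of the cube
$[0,1]^n$, the space $M(a)$ is a $(\mathbb{P}^1)^n$-bundle over $N$. However a
path from $a$ to such a vertex may cross walls in both directions. It then
yields a formula with subtractions, which cannot be cancelled at the level of
semiorthogonal decompositions.

We avoid subtractions by moving away from the center $c$ along a ray. Every
wall met by this ray makes the derived category smaller. When the ray reaches
a facet of the cube, the moduli space is a $\mathbb{P}^1$-bundle over a moduli
space with $n-1$ marked points, and we conclude by induction on $n$. Once the
decomposition is known to exist, the multiplicity of $D^b(J)$ can be read off
from Betti numbers, for which subtractions are harmless.

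For Theorem~\ref{thm:DK}, the main point is that a general point of a flipping
locus is destabilized by no other wall. Each wall is therefore detected by the
discrepancy of a single divisor.

\subsection{Related works}
The geometry of a single wall-crossing is due to Boden--Hu~\cite{BH} and
Thaddeus~\cite{Tha}. Its effect on derived categories is a special case
of~\cite{BO,BFR}. The idea of decomposing a derived category by moving the
polarization in the direction of the canonical class comes from
Kawamata~\cite{Kaw2} and Ballard--Favero--Katzarkov~\cite{BFK}.

Lee--Moon~\cite{LM1,LM2} used parabolic wall-crossing to embed derived
categories of $C$ and of its symmetric powers into those of moduli spaces of
bundles. Moon--Yoo~\cite{MY} studied the birational geometry of parabolic
moduli spaces; Lemma~\ref{lem:cone} belongs to that circle of results, and we
include its short proof. In genus zero the flips were described by
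Bauer~\cite{Bau}, and Fonarev~\cite{Fon} conjectured a decomposition for the
weight $c$ in terms of symmetric powers of an orbifold line. We do not address
that conjecture.

\subsection{Notation and convention}
We work over $\mathbb{C}$, and $D^b(X)$ is the bounded derived category of
coherent sheaves on $X$. Projective bundles parametrize lines. For a
birational map $X\dashrightarrow Y$ of smooth projective varieties, we write
$X\ge_KY$ if $p^*K_X-q^*K_Y$ is effective on a common resolution
$X\xleftarrow{p}W\xrightarrow{q}Y$. The map is a \textit{K-equivalence} if
this divisor is zero. If $X\ge_KY$, then the discrepancy of any divisor over
$X$ is at most its discrepancy over $Y$.

\section{Background on derived categories}
This section collects the three results on derived categories that we will
quote.

\subsection{Standard flips}
Let $F$ be a smooth projective variety, and let $V^\pm$ be vector bundles on
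$F$ of ranks $r^\pm\ge 2$. A birational map $X^+\dashrightarrow X^-$ of smooth
projective varieties is a \textit{standard flip over $F$ of ranks $(r^+,r^-)$}
if the following hold:
\begin{itemize}
\item $X^\pm$ contains $\mathbb{P}(V^\pm)$, with normal bundle
$\oO(-1)\otimes V^\mp$;
\item the map identifies the two blow-ups along these subvarieties, the common
exceptional divisor being $\mathbb{P}(V^+)\times_F\mathbb{P}(V^-)$.
\end{itemize}
The exceptional divisor has discrepancy $r^\mp-1$ over $X^\pm$. In particular
$X^+\ge_KX^-$ if $r^+\ge r^-$.

\begin{thm}\emph{(\cite{BO,BFR})}\label{thm:flip}
For a standard flip with $r^+\ge r^-$, the category $D^b(X^+)$ has a
semiorthogonal decomposition into $D^b(X^-)$ and $r^+-r^-$ copies of $D^b(F)$.
\end{thm}

\subsection{Bundles of odd degree}
Up to isomorphism, the variety $N$ does not depend on the choice of the odd
degree determinant, as one sees by tensoring with line bundles.

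\begin{thm}\emph{(\cite{TT,Tev})}\label{thm:tev}
The category $D^b(N)$ has a semiorthogonal decomposition into two copies of
$D^b(\Sym^jC)$ for each $0\le j\le g-2$, and one copy of $D^b(\Sym^{g-1}C)$.
\end{thm}

\subsection{Fourier--Mukai partners}

\begin{thm}\emph{(\cite{Kaw})}\label{thm:kaw}
Let $X$, $Y$ be smooth projective varieties with $D^b(X)\simeq D^b(Y)$. If
$-K_X$ is big, then there is a K-equivalence $Y\dashrightarrow X$.
\end{thm}

\section{Geometry of moduli spaces of parabolic bundles}
In this section we describe $M(a)$ near the boundary of the cube and across a
wall. We then study the stability of a general point of a flipping locus.

\subsection{Walls and chambers}
For $\tau=(k,I)$ we write $-\tau=(-k,I^c)$, so that $f_{-\tau}=-f_\tau$. The
linear part of $f_\tau$ has coefficients $\pm1$. Hence two types define the
same hyperplane only if they agree up to sign. We call $\tau$ a \textit{wall}
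if $f_\tau$ vanishes somewhere on $(0,1)^n$. There are finitely many walls.
They divide the open cube into \textit{chambers}, and $M(a)$ and $S(a)$ depend
only on the chamber of $a$.

The spaces $M(a)$ were constructed in~\cite{MS}. They carry universal
families. Indeed the automorphisms of a stable parabolic bundle are scalars,
and these act trivially on $E\otimes\ell_1^{\vee}$. The space $N$ also carries
a universal bundle, since its rank and degree are coprime.

\subsection{Elementary transformations}
Fix an index $i$. Given a parabolic bundle, we set
\begin{align*}
E'=\Ker(E\to E|_{p_i}/\ell_i),\quad
\ell_i'=\Ker(E'|_{p_i}\to E|_{p_i}),
\end{align*}
and keep the other lines. This is a parabolic bundle with determinant
$\Lambda(-p_i)$. Let $s_i$ be the reflection $a_i\mapsto 1-a_i$ of the cube.

\begin{lem}\label{lem:hecke}
There is a bijection $\tau\mapsto\tau'$ between types for $\Lambda$ and types
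for $\Lambda(-p_i)$ such that $f_{\tau'}\circ s_i=f_\tau$ and
$\nu_{\tau'}=\nu_\tau$. The above construction identifies $M(a)$ with the
moduli space for the determinant $\Lambda(-p_i)$ and the weight $s_i(a)$.
\end{lem}
\begin{proof}
We define
\begin{align*}
\tau'=\begin{cases}
(k-1,\,I\setminus\{i\}), & i\in I,\\
(k+1,\,I\cup\{i\}), & i\notin I.
\end{cases}
\end{align*}
Then $f_{\tau'}\circ s_i=f_\tau$, and $\nu_{\tau'}=\nu_\tau$ since
$s_i(c)=c$. Line subbundles of $E$ and $E'$ correspond under
$L\mapsto L\cap E'$. The latter equals $L$ if $i\in I$ and $L(-p_i)$
otherwise, and in both cases it has type $\tau'$. So stability is preserved.
The construction works in families, and applying it twice is tensoring with
$\oO_C(-p_i)$. It is therefore an isomorphism.
\end{proof}

\subsection{The boundary of the cube}

\begin{lem}\label{lem:boundary}
(i) Suppose that $n\ge2$, and let $b\in(0,1)^{n-1}$ be generic for the points
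$p_1,\dots,p_{n-1}$. For $a\in(0,1)^n$ close to $(b,0)$, the space $M(a)$ is
the projectivization of a rank two vector bundle on $M(b)$.

(ii) Suppose that $d$ is odd. For $a\in(0,1)^n$ close to $0$, the space $M(a)$
is the fiber product of the projectivizations of $n$ rank two vector bundles
on $N$.
\end{lem}
\begin{proof}
In case (i) we have
\begin{align*}
f_{(k,I)}(b,0)=f_{(k,I\setminus\{n\})}(b)\neq0.
\end{align*}
Only finitely many $f_\tau$ have a zero on the closed cube, so all of them
keep their signs near $(b,0)$. Hence $(E,\ell_1,\dots,\ell_n)$ is $a$-stable
if and only if $(E,\ell_1,\dots,\ell_{n-1})$ is $b$-stable. Thus
$M(a)=\mathbb{P}(\eE|_{p_n})$ for a universal bundle $\eE$ on $C\times M(b)$.

In case (ii) we have $f_{(k,I)}(0)=k\ne0$. In the same way, $a$-stability is
equivalent to the stability of $E$, with no condition on the lines.
\end{proof}

\subsection{Wall-crossing}
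Let $\tau=(k,I)$ be a wall, and put $e=(d-k)/2$. For $L\in\Pic^e(C)$ we set
\begin{align*}
Q=\Lambda\otimes L^{-1},\qquad
H=Q^{-1}\otimes L\Bigl(-\sum_{i\notin I}p_i\Bigr).
\end{align*}
An \textit{extension of type $\tau$} is a parabolic bundle together with an
exact sequence
\begin{align*}
0\to L\to E\to Q\to0
\end{align*}
in which $L$ has type $\tau$. The local splittings $Q\to E$ which send
$Q|_{p_i}$ to $\ell_i$ for all $i\notin I$ form a torsor under $H$. In this
way extensions of type $\tau$ are classified by $H^1(C,H)$.

The maximum of $f_\tau$ on the closed cube is $k+n-|I|$, and it is positive as
$\tau$ is a wall. Hence $\deg H=-(k+n-|I|)<0$, and the Riemann--Roch theorem
gives
\begin{align}\label{eq:r}
r_\tau:=\dim H^1(C,H)=g-1+k+n-|I|\ge g\ge 2.
\end{align}
Similarly $r_{-\tau}=g-1-k+|I|$, and therefore
\begin{align}\label{eq:nu}
r_\tau-r_{-\tau}=\nu_\tau.
\end{align}
We denote by $P_\tau\to\Pic^e(C)\cong J$ the projective bundle with fibers
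$\mathbb{P}(H^1(C,H))$, which parametrizes non-split extensions of type
$\tau$. The following is the rank two, fixed determinant case of the known
description of parabolic wall-crossing.

\begin{thm}\emph{(\cite{BH}, \cite[Section~7]{Tha})}\label{thm:wall}
Let $a^\pm$ be generic weights separated only by the hyperplane $f_\tau=0$,
with $f_\tau(a^+)>0>f_\tau(a^-)$. Then $M(a^+)\dashrightarrow M(a^-)$ is a
standard flip over $J$ of ranks $(r_\tau,r_{-\tau})$, which replaces $P_\tau$
by $P_{-\tau}$.
\end{thm}

Combining it with Theorem~\ref{thm:flip} and (\ref{eq:nu}), we obtain:

\begin{prop}\label{prop:step}
In the situation of Theorem~\ref{thm:wall}, suppose that $\nu_\tau\ge0$. Then
$M(a^+)\ge_KM(a^-)$, and $D^b(M(a^+))$ has a semiorthogonal decomposition into
$D^b(M(a^-))$ and $\nu_\tau$ copies of $D^b(J)$.
\end{prop}

\subsection{Stability of general extensions}
The next lemma is a parabolic form of the secant variety count of
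Lange--Narasimhan~\cite{LN}.

\begin{lem}\label{lem:general}
Let $\tau$ be a wall. A general point of $P_\tau$ is $a$-stable for every
weight $a$ with $f_\tau(a)>0$.
\end{lem}
\begin{proof}
We fix $L\in\Pic^e(C)$. Suppose that an extension with class
$\epsilon\in H^1(C,H)$ has a line subbundle $L'\ne L$ of type
$\tau'=(k',I')$. The composition $L'\to E\to Q$ is non-zero. Let $D$ be its
zero divisor, and put $\delta=\deg D$. Then
\begin{align*}
2\delta=k+k'.
\end{align*}
The inclusion of $L'\cong Q(-D)$ defines a meromorphic splitting
$\sigma\colon Q\dashrightarrow E$ with poles bounded by $D$.

For $i\in I\cap I'$ we have $L'|_{p_i}=L|_{p_i}$, so $p_i\in D$. For
$i\in I'\setminus I$ we have $L'|_{p_i}=\ell_i\neq L|_{p_i}$, so $\sigma$ is
regular at $p_i$ and sends $Q|_{p_i}$ to $\ell_i$. It follows that the
difference of $\sigma$ and any local splitting in the above $H$-torsor is a
section of $H(B)$, where
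\begin{align*}
B=D+\sum_{i\notin I\cup I'}p_i.
\end{align*}
Therefore $\epsilon$ lies in the kernel of $H^1(C,H)\to H^1(C,H(B))$. This
kernel has dimension at most $\deg B=\delta+n-|I\cup I'|$.

For fixed $\tau'$, the divisor $D$ varies in a family of dimension at most
$\delta-|I\cap I'|$. By (\ref{eq:r}), the classes $\epsilon$ admitting such an
$L'$ lie in a subset of dimension at most
\begin{align*}
2\delta+n-|I|-|I'|=r_\tau-(g-1)+(k'-|I'|).
\end{align*}
If $k'\le|I'|$, this is less than $r_\tau$. Since $k'\ge-k$, only finitely
many types with $k'\le|I'|$ can occur.

Hence for a general extension, every line subbundle $L'\neq L$ satisfies
$k'>|I'|$. Then $f_{\tau'}(a)\ge k'-|I'|>0$ for all weights $a$. So the only
subbundle which can destabilize is $L$, and it does not when $f_\tau(a)>0$.
\end{proof}

\section{Derived categories of parabolic moduli spaces}
In this section we prove Theorem~\ref{thm:main}. By Theorem~\ref{thm:tev}, it
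follows from the two propositions below.

\subsection{Existence of the decomposition}

\begin{prop}\label{prop:exist}
For every generic weight $a$, there is an integer $m'(a)\ge0$ such that
$D^b(M(a))$ has a semiorthogonal decomposition into $2^n$ copies of $D^b(N)$
and $m'(a)$ copies of $D^b(J)$.
\end{prop}
\begin{proof}
We use induction on $n$, for all determinants at once. Let $n=1$. By
Lemma~\ref{lem:hecke} we may assume that $d$ is odd. The functions
$f_\tau=k\pm a_1$ have no zeros on $(0,1)$, so there is a single chamber. By
Lemma~\ref{lem:boundary}~(ii) and Orlov's projective bundle
formula~\cite{Orl}, the category $D^b(M(a))$ decomposes into two copies of
$D^b(N)$.

Let $n\ge2$, and consider the ray
\begin{align*}
a(t)=c+t(a-c),\quad t\ge1.
\end{align*}
After moving $a$ inside its chamber, we may assume the following:
\begin{enumerate}
\item $a\neq c$, and the ray leaves the cube at a time $t_0>1$ through the
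relative interior of a facet;
\item no $f_\tau$ vanishes at $a(t_0)$;
\item for $1<t<t_0$, the point $a(t)$ lies on at most one of the hyperplanes
$f_\tau=0$.
\end{enumerate}
Indeed, these conditions ask the ray to avoid finitely many affine subspaces
of codimension at least two. The affine span of $c$ and such a subspace is a
proper subspace of $\mathbb{R}^n$.

Suppose that the ray meets a wall at a time $t_1\in(1,t_0)$. We choose the
sign of $\tau$ so that $f_\tau(a(t))$ passes from positive to negative values.
This is an affine function of $t$, so it is positive for all $t<t_1$. Taking
$t=0$, we obtain
\begin{align*}
\nu_\tau=2f_\tau(c)>0.
\end{align*}
Thus Proposition~\ref{prop:step} applies at every wall met by the ray. For
$0<\varepsilon\ll1$, it shows that $D^b(M(a))$ decomposes into
$D^b(M(a(t_0-\varepsilon)))$ and copies of $D^b(J)$.

By renumbering the points and applying Lemma~\ref{lem:hecke}, we may assume
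that $a(t_0)=(b,0)$. Here $b\in(0,1)^{n-1}$ is generic by (1) and (2). By
Lemma~\ref{lem:boundary}~(i) and the projective bundle formula,
$D^b(M(a(t_0-\varepsilon)))$ decomposes into two copies of $D^b(M(b))$. The
induction hypothesis for $M(b)$ completes the proof.
\end{proof}

\subsection{The multiplicity of the Jacobian}

\begin{prop}\label{prop:count}
We have $m'(a)=m(a)$.
\end{prop}
\begin{proof}
For a smooth projective variety $X$, let $\beta(X)$ be the sum of its Betti
numbers. It is the total dimension of the Hochschild homology of $D^b(X)$, so
it is additive under semiorthogonal decompositions~\cite{Kuz}. As
$\beta(J)=2^{2g}$, Proposition~\ref{prop:exist} gives
\begin{align}\label{eq:beta}
\beta(M(a))=2^n\beta(N)+2^{2g}m'(a).
\end{align}

We claim that the number
\begin{align}\label{eq:const}
\beta(M(a))+2^{2g}\sum_{\tau\in S(a)}\nu_\tau
\end{align}
is independent of $a$. It suffices to compare weights $a^\pm$ as in
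Theorem~\ref{thm:wall}, labelled so that $\nu_\tau\ge0$. In passing from $a^+$
to $a^-$, the first term decreases by $2^{2g}\nu_\tau$ by
Proposition~\ref{prop:step}. The set $S(a)$ gains the element $\tau$ if
$\nu_\tau>0$, and is unchanged if $\nu_\tau=0$. This proves the claim.

To evaluate (\ref{eq:const}), we may assume by Lemma~\ref{lem:hecke} that $d$
is odd. We take $a$ close to $0$. Then $\beta(M(a))=2^n\beta(N)$ by
Lemma~\ref{lem:boundary}~(ii). The set $S(a)$ consists of the types $(-k,I)$
with $k>0$ odd and
\begin{align*}
\nu_{(-k,I)}=n-2|I|-2k>0.
\end{align*}
By (\ref{def:m}), the number (\ref{eq:const}) is therefore
$2^n\beta(N)+2^{2g}m_n$. Comparing with (\ref{eq:beta}), we obtain
$m'(a)=m(a)$ for every generic $a$.
\end{proof}

\begin{exam}
For $n=1,\dots,6$ we have $m_n=0,0,1,2,8,16$. For odd $n$ the weight $c$ is
generic and $S(c)=\emptyset$, so $D^b(M(c))$ has $m_n$ Jacobian components.
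\end{exam}

\begin{rmk}
The decomposition in Theorem~\ref{thm:main} cannot be refined. The category
$D^b(J)$ is indecomposable because $J$ is connected with trivial canonical
bundle, and $D^b(\Sym^jC)$ is indecomposable for $j\le g-1$ by~\cite{Lin}.
\end{rmk}

\section{Comparison with birational geometry}
In this section we relate the sets $S(a)$ to canonical divisors, and prove
Theorem~\ref{thm:DK}.

\subsection{K-inequalities}

\begin{prop}\label{prop:K}
For generic weights $a$ and $a'$, we have $M(a)\ge_KM(a')$ if and only if
$S(a)\subset S(a')$. In this case $D^b(M(a))$ has a semiorthogonal
decomposition into $D^b(M(a'))$ and $m(a)-m(a')$ copies of $D^b(J)$.
\end{prop}
\begin{proof}
Suppose that $S(a)\subset S(a')$. After moving $a$ and $a'$ inside their
chambers, the segment from $a$ to $a'$ crosses the separating hyperplanes one
at a time. Let $f_\tau=0$ be one of them, with $f_\tau(a)>0>f_\tau(a')$. If
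$\nu_\tau$ were negative, then $-\tau$ would lie in $S(a)\setminus S(a')$.
Hence $\nu_\tau\ge0$, and Proposition~\ref{prop:step} applies at each
crossing. We obtain $M(a)\ge_KM(a')$, and a decomposition in which the number
of copies of $D^b(J)$ is
\begin{align*}
\sum_{\tau\in S(a')\setminus S(a)}\nu_\tau=m(a)-m(a').
\end{align*}

For the converse, let $\tau$ be any wall. We choose $a^\pm$ as in
Theorem~\ref{thm:wall}, and let $G_\tau$ be the exceptional divisor of the
common blow-up of $M(a^\pm)$. Its center on $M(a^\pm)$ is $P_{\pm\tau}$.

Let $b$ be a generic weight with $f_\tau(b)>0$. By Lemma~\ref{lem:general}, a
general point of $P_\tau$ is $b$-stable. So $M(a^+)\dashrightarrow M(b)$ is an
isomorphism near the generic point of $P_\tau$. If $f_\tau(b)<0$, the same
holds with $a^-$ and $P_{-\tau}$. Therefore the discrepancy of $G_\tau$ over
$M(b)$ is
\begin{align*}
\begin{cases}
r_{-\tau}-1, & f_\tau(b)>0,\\
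r_{\tau}-1, & f_\tau(b)<0.
\end{cases}
\end{align*}
Now suppose that $\tau\in S(a)\setminus S(a')$. By (\ref{eq:nu}), the
discrepancy of $G_\tau$ over $M(a)$ exceeds its discrepancy over $M(a')$ by
$\nu_\tau>0$. So $M(a)\ge_KM(a')$ fails.
\end{proof}

\subsection{The cone of big divisors}
By (\ref{eq:r}), all the flips in Theorem~\ref{thm:wall} are isomorphisms in
codimension one. We use them to identify the real N\'eron--Severi groups of
all the $M(a)$ with a single vector space $V$. The canonical class $K\in V$
and the cone of big classes do not depend on $a$. Using a universal family
$(\eE,\ell_1,\dots,\ell_n)$, we put
\begin{align*}
\xi_i=\frac12\,c_1\bigl(\ell_i^\vee\otimes(\eE|_{p_i}/\ell_i)\bigr),\qquad
\theta(a)=-\frac14K+\sum_{i=1}^n\Bigl(a_i-\frac12\Bigr)\xi_i.
\end{align*}
The variety $N$ is Fano of Picard number one~\cite{DN}. Hence
Lemmas~\ref{lem:hecke} and~\ref{lem:boundary}~(ii) show that
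$K,\xi_1,\dots,\xi_n$ is a basis of $V$. Here we use that the elementary
transformation at $p_i$ changes the sign of $\xi_i$ and fixes the other
$\xi_j$. In particular, it carries $\theta(a)$ to $\theta(s_i(a))$.

Let $\Theta=-\frac14c_1(\det R\Gamma(C,\operatorname{ad}\eE))$. The
deformation theory of parabolic bundles gives $-K=4\Theta+2\sum_i\xi_i$, so
\begin{align*}
\theta(a)=\Theta+\sum_{i=1}^na_i\xi_i.
\end{align*}
This is the class of the parabolic determinant bundle, which is ample on
$M(a)$ for generic $a$ (see~\cite{NR,Pau}).

\begin{lem}\label{lem:cone}
The big classes in $V$ are the classes $t\,\theta(a)$ with $t>0$ and
$a\in(0,1)^n$. In particular $-K=4\theta(c)$ is big.
\end{lem}
\begin{proof}
Let $\Gamma\subset V$ be the cone over $\theta([0,1]^n)$. It is a closed
convex cone with non-empty interior. As $\theta(a)$ is big for generic $a$,
the cone $\Gamma$ lies in the pseudo-effective cone. By convexity, it is
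enough to show that no point of its boundary is big.

Bigness is an open condition, so it suffices to treat a general point of each
facet of the cube. By Lemma~\ref{lem:hecke}, we may assume that this point is
$(b,0)$. For $a$ close to $(b,0)$, a general point of $M(a)$ lies on a curve
$R\cong\mathbb{P}^1$ obtained by varying $\ell_n$ alone. For $n\ge2$ this is
Lemma~\ref{lem:boundary}~(i), and for $n=1$ it holds at every point with $E$
stable. We have
\begin{align*}
\Theta\cdot R=0,\qquad \xi_i\cdot R=0\quad(i<n).
\end{align*}
Thus $\theta(b,0)$ has degree zero on a covering family of curves, and is not
big.
\end{proof}

\subsection{Fourier--Mukai partners}

\begin{prop}\label{prop:FM}
A smooth projective variety $Y$ is derived equivalent to $M(a)$ if and only if
$Y\cong M(b)$ for a generic weight $b$ with $S(b)=S(a)$. If $n$ is odd, such a
weight $b$ lies in the chamber of $a$.
\end{prop}
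\begin{proof}
If $S(b)=S(a)$, then $m(b)=m(a)$, and $D^b(M(b))\simeq D^b(M(a))$ by
Proposition~\ref{prop:K}.

Conversely, suppose that $D^b(Y)\simeq D^b(M(a))$. By Lemma~\ref{lem:cone} and
Theorem~\ref{thm:kaw}, there is a K-equivalence
$\phi\colon Y\dashrightarrow M(a)$. Since both varieties are smooth, $\phi$ is
an isomorphism in codimension one. So it identifies the ample cone of $Y$ with
a non-empty open subset of the big cone in $V$. By Lemma~\ref{lem:cone}, this
subset contains $\theta(b)$ for some generic rational weight $b$. The
composition
\begin{align*}
Y\dashrightarrow M(a)\dashrightarrow M(b)
\end{align*}
is an isomorphism in codimension one which takes an ample class to an ample
class. Hence it is an isomorphism. It follows that $M(a)\dashrightarrow M(b)$
is a K-equivalence, and $S(b)=S(a)$ by Proposition~\ref{prop:K}.

Finally, if $n$ is odd, then every $\nu_\tau$ is odd. So $S(a)$ determines the
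sign of every $f_\tau(a)$, and hence the chamber of $a$.
\end{proof}

\begin{thebibliography}{BGM}

\bibitem[Bau]{Bau} S.~Bauer, \emph{Parabolic bundles, elliptic surfaces and
$SU(2)$-representation spaces of genus zero Fuchsian groups}, Math. Ann.
\textbf{290} (1991).

\bibitem[BFK]{BFK} M.~Ballard, D.~Favero and L.~Katzarkov, \emph{Variation of
geometric invariant theory quotients and derived categories}, J. Reine Angew.
Math. \textbf{746} (2019).

\bibitem[BFR]{BFR} P.~Belmans, L.~Fu and T.~Raedschelders, \emph{Derived
categories of flips and cubic hypersurfaces}, Proc. Lond. Math. Soc.
\textbf{125} (2022).

\bibitem[BGM]{BGM} P.~Belmans, S.~Galkin and S.~Mukhopadhyay,
\emph{Decompositions of moduli spaces of vector bundles and graph potentials},
Forum Math. Sigma \textbf{11} (2023).

\bibitem[BH]{BH} H.~U.~Boden and Y.~Hu, \emph{Variations of moduli of
parabolic bundles}, Math. Ann. \textbf{301} (1995).

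\bibitem[BO]{BO} A.~Bondal and D.~Orlov, \emph{Semiorthogonal decomposition
for algebraic varieties}, arXiv:alg-geom/9506012.

\bibitem[DN]{DN} J.-M.~Drezet and M.~S.~Narasimhan, \emph{Groupe de Picard des
vari\'et\'es de modules de fibr\'es semi-stables sur les courbes
alg\'ebriques}, Invent. Math. \textbf{97} (1989).

\bibitem[Fon]{Fon} A.~Fonarev, \emph{Derived category of moduli of parabolic
bundles on $\mathbb{P}^1$}, Russian Math. Surveys \textbf{78} (2023).

\bibitem[Ka1]{Kaw} Y.~Kawamata, \emph{D-equivalence and K-equivalence},
J. Differential Geom. \textbf{61} (2002).

\bibitem[Ka2]{Kaw2} Y.~Kawamata, \emph{Derived categories of toric varieties},
Michigan Math. J. \textbf{54} (2006).

\bibitem[Kuz]{Kuz} A.~Kuznetsov, \emph{Hochschild homology and semiorthogonal
decompositions}, arXiv:0904.4330.

\bibitem[Lin]{Lin} X.~Lin, \emph{On nonexistence of semi-orthogonal
decompositions in algebraic geometry}, arXiv:2107.09564.

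\bibitem[LM1]{LM1} K.-S.~Lee and H.-B.~Moon, \emph{Derived category and ACM
bundles of moduli space of vector bundles on a curve}, Forum Math. Sigma
\textbf{11} (2023).

\bibitem[LM2]{LM2} K.-S.~Lee and H.-B.~Moon, \emph{Derived categories of
symmetric products and moduli spaces of vector bundles on a curve}, preprint
(2023).

\bibitem[LN]{LN} H.~Lange and M.~S.~Narasimhan, \emph{Maximal subbundles of
rank two vector bundles on curves}, Math. Ann. \textbf{266} (1983).

\bibitem[MS]{MS} V.~B.~Mehta and C.~S.~Seshadri, \emph{Moduli of vector
bundles on curves with parabolic structures}, Math. Ann. \textbf{248} (1980).

\bibitem[MY]{MY} H.-B.~Moon and S.-B.~Yoo, \emph{Finite generation of the
algebra of type A conformal blocks via birational geometry II: higher genus},
Proc. Lond. Math. Soc. \textbf{120} (2020).

\bibitem[NR]{NR} M.~S.~Narasimhan and T.~R.~Ramadas, \emph{Factorisation of
generalised theta functions.~I}, Invent. Math. \textbf{114} (1993).

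\bibitem[Orl]{Orl} D.~Orlov, \emph{Projective bundles, monoidal
transformations, and derived categories of coherent sheaves}, Izv. Ross. Akad.
Nauk Ser. Mat. \textbf{56} (1992).

\bibitem[Pau]{Pau} C.~Pauly, \emph{Espaces de modules de fibr\'es paraboliques
et blocs conformes}, Duke Math. J. \textbf{84} (1996).

\bibitem[Tev]{Tev} J.~Tevelev, \emph{Braid and phantom}, arXiv:2304.01825.

\bibitem[Tha]{Tha} M.~Thaddeus, \emph{Geometric invariant theory and flips},
J. Amer. Math. Soc. \textbf{9} (1996).

\bibitem[TT]{TT} J.~Tevelev and S.~Torres, \emph{The BGMN conjecture via
stable pairs}, Duke Math. J. \textbf{173} (2024).

\bibitem[ZZ]{ZZ} N.~Zhang and S.~Zhang, \emph{Counterexamples to the
inequality part of the DK conjecture in every dimension at least three},
arXiv:2612.01502.

\end{thebibliography}

\end{document}
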